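\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\begin{document}

\title{Exact Non-Minimally Coupled Einstein-Gauss-Bonnet Inflation in View of GW170817: Blue Tensor Spectra and Their Sharp Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study inflation in Einstein-Gauss-Bonnet gravity with a non-minimal coupling $h(\phi)R$, requiring the tensor speed to be exactly that of light. This theory has so far been treated with slow-roll approximations. We solve it by quadratures and find a regime that those approximations exclude, in which $h$ grows like the scale factor and nearly cancels the Gauss-Bonnet term in the effective Planck mass. This regime supports a blue tensor spectrum for arbitrarily many $e$-foldings, with a canonical scalar field, positive $h$, a positive potential, a decreasing Hubble rate, and no ghost or gradient instability. For every tensor tilt $0<n_T<1/2$ and every tensor-to-scalar ratio $r>16n_T^2/\sqrt{3(1-2n_T)}$ we construct such a model, which starts and ends in Einstein gravity and is luminal at all times. The scalar spectral index can be adjusted independently. We then prove, for arbitrary coupling functions and without slow-roll assumptions, that this range is sharp: with a canonical field and $h>0$, the tensor amplitude at horizon crossing cannot sustain a larger tilt. In particular, $r<0.036$ allows a sustained tilt up to $n_T\simeq0.06$ and no more. An explicit model with $r=0.022$ and $n_T=+0.008$ reproduces either the Planck or the ACT scalar index. All the results concern the background and its linear perturbations.
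\end{abstract}

\maketitle

\section{Introduction}

Inflation explains the flatness of the Universe and the origin of its structure, and the Cosmic Microwave Background (CMB) now tests it with high precision. The scalar spectral index is $n_S=0.9649\pm0.0042$ according to Planck \cite{Planck}, and $n_S=0.9743\pm0.0034$ when the ACT and baryon acoustic oscillation data are added \cite{ACT}. The tensor-to-scalar ratio obeys $r<0.036$ \cite{BK}. The tensor spectral index $n_T$ has not been measured. Its sign is of special interest, because a canonical scalar field in Einstein gravity gives $n_T=-r/8<0$. A blue tensor spectrum would therefore point to new dynamics.

A second test of gravity came with the event GW170817 \cite{GW}, which showed that gravitational waves travel today at the speed of light and excluded many modified theories \cite{EZ}. One of the theories affected is Einstein-Gauss-Bonnet gravity, in which a function $\xi(\phi)$ multiplies the Gauss-Bonnet invariant \cite{HN}. Its tensor speed $c_T$ equals unity only if $\ddot\xi=H\dot\xi$. The event does not itself constrain the early Universe, but imposing this condition during inflation defines a predictive class of models \cite{OO19,OOF20a,O21,OO25,O26,LFL}. Odintsov, Oikonomou and Fronimos \cite{source} extended the class by a coupling $h(\phi)R$. Regarding the full equations as analytically intractable, they listed several slow-roll truncations and obtained models compatible with the Planck data.

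Blue tensor spectra are known to occur in Gauss-Bonnet inflation when $c_T\neq1$ is allowed \cite{Satoh,Koh,MK}, and also with Galileon interactions \cite{Ginf}. For the luminal theory they have been inferred from slow-roll formulas evaluated at the first horizon crossing, with values such as $n_T\simeq0.38$ \cite{O21,OTR,review}. There is, however, an obstacle. The constraint integrates to $\dot\xi\propto a$ \cite{OO19}, so for minimal coupling the strength of the Gauss-Bonnet term grows like $aH$, as was also noted in Ref.~\cite{LFL}. Its value at one instant therefore says little about the spectrum over a range of scales. To our knowledge, no exactly luminal and stable solution with a blue tilt lasting for arbitrarily many $e$-foldings has been exhibited, and it is not known which tilts are possible.

In this paper we address both questions in the theory of Ref.~\cite{source}. We solve the background equations exactly, and we show that the non-minimal coupling overcomes the obstacle. For a canonical field with $h>0$, the blue tilts that can be sustained fill the region
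\begin{equation}
\label{main}
0<n_T<\frac12\,,\qquad r>r_{\min}(n_T)\equiv\frac{16\,n_T^2}{\sqrt{3(1-2n_T)}}\,.
\end{equation}
Every point of this region is realized, to any accuracy, by a stable model with a luminal exit to Einstein gravity. No point outside its closure can be sustained, in the precise sense of Eqs.~(\ref{boundplus}) and (\ref{boundminus}) below.

The paper is organized as follows. In Section II we obtain the general luminal solution and the observable quantities. In Section III we construct the models and compare them with the data. In Section IV we prove the bound and examine its assumptions. The conclusions follow in Section V.

Throughout, the background is the flat Friedmann-Robertson-Walker spacetime
\begin{equation}
ds^2=-dt^2+a^2(t)\sum_{i=1}^3(dx^i)^2\,,
\end{equation}
with $H=\dot a/a>0$. A subscript $N$ denotes differentiation with respect to $N=\ln a$.

\section{Essential Features and Exact Solution of Luminal Non-Minimally Coupled Einstein-Gauss-Bonnet Gravity}

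The gravitational action is
\begin{equation}
\label{action}
\mathcal S=\int d^4x\sqrt{-g}\left(\frac{F(\phi)}{2}R-\frac\omega2\,\partial_\mu\phi\,\partial^\mu\phi-V(\phi)-\frac12\xi(\phi)\,\mathcal G\right),
\end{equation}
where $F=h/\kappa^2$, $\kappa^{-1}$ is the reduced Planck mass, and $\mathcal G=R^2-4R_{\alpha\beta}R^{\alpha\beta}+R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}$. We take $\omega=1$ unless stated otherwise. The square of the effective Planck mass of the tensor modes, and their speed, are \cite{HN}
\begin{equation}
Q=F-4H\dot\xi\,,\qquad c_T^2=1-\frac{4(\ddot\xi-H\dot\xi)}{Q}\,.
\end{equation}
Hence $c_T=1$ is equivalent to
\begin{equation}
\label{lum}
4\dot\xi=Ca\,,
\end{equation}
with $C$ a constant. The gravitational equations then read
\begin{align}
3FH^2&=\frac\omega2\dot\phi^2+V-3H\dot F+3CaH^3\,,\label{fried}\\
-2Q\dot H&=\omega\dot\phi^2+\ddot F-H\dot F\,.\label{ray}
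\end{align}
When $\dot\phi\ne0$, the scalar field equation follows from them by the Bianchi identity.

We introduce the dimensionless quantities
\begin{equation}
\epsilon=-\frac{\dot H}{H^2}\,,\qquad
\delta=\frac{CaH}{Q}\,,\qquad
m=\frac{\dot F-CaH^2}{2HQ}\,,\qquad
u=(1+\delta)\epsilon\,,\qquad
K=\frac{\omega\dot\phi^2}{2H^2Q}\,.
\end{equation}
None of them is assumed to be small. The quantity $m$ is the index $\epsilon_5$ of Refs.~\cite{HN,source}. The definitions give
\begin{equation}
\label{flow}
F=(1+\delta)Q\,,\qquad F_N=(2m+\delta)Q\,,\qquad
\frac{Q_N}{Q}=2m+u-\epsilon\,,\qquad
\delta_N=\delta\,(1-2m-u)\,.
\end{equation}
Differentiating once more,
\[
F_{NN}=Q\left[4m^2+2m\delta\epsilon+2m_N+\delta(1-\epsilon)\right].
\]
Since $\ddot F-H\dot F=H^2[F_{NN}-(1+\epsilon)F_N]$, Eqs.~(\ref{ray}) and (\ref{fried}) become
\begin{align}
K&=(1-m)u+m(1-2m)+2m\epsilon-m_N\,,\label{K}\\
V&=QH^2\,(3+3\delta+6m-K)\,.\label{V}
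\end{align}

The system can now be integrated, in the spirit of the reconstruction method reviewed in Ref.~\cite{NO}. Choose smooth functions $m(N)$ and $u(N)$, and constants $\delta_0>-1$, $H_0>0$ and $Q_0>0$. Then set, in this order,
\begin{equation}
\label{sol}
\begin{aligned}
\delta&=\delta_0\,e^{\int(1-2m-u)dN}\,,&
\epsilon&=\frac{u}{1+\delta}\,,&
H&=H_0\,e^{-\int\epsilon\,dN}\,,\\
Q&=Q_0\,e^{\int(2m+u-\epsilon)dN}\,,&
\xi&=\int\frac{\delta Q}{4H^2}\,dN\,,&
\phi&=\pm\int\sqrt{2KQ/\omega}\;dN\,,
\end{aligned}
\end{equation}
with $F=(1+\delta)Q$, and with $K$ and $V$ taken from Eqs.~(\ref{K}) and (\ref{V}). The combination $\delta Q/(aH)$ is constant, so Eq.~(\ref{lum}) holds. On any interval where $\delta>-1$ and $\omega K>0$ the field is monotonic. There Eq.~(\ref{sol}) defines smooth functions $h(\phi)>0$, $\xi(\phi)$ and $V(\phi)$, together with an exact luminal solution. Conversely, every luminal solution with $h>0$, $Q>0$ and $\dot\phi\neq0$ has this form.

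For the perturbations we use the quadratic actions of Horndeski theory \cite{KYY}, which contains the action (\ref{action}). For $c_T=1$ they are
\begin{equation}
\mathcal S_T=\frac18\int dt\,d^3x\,a^3Q\left[\dot\gamma_{ij}^2-\frac{(\nabla\gamma_{ij})^2}{a^2}\right],\qquad
\mathcal S_S=\int dt\,d^3x\,a^3Q\left[q\,\dot\zeta^2-f\,\frac{(\nabla\zeta)^2}{a^2}\right],
\end{equation}
where
\[
q=3+\frac{Q\Sigma}{\Theta^2}\,,\qquad f=\frac{1}{aQ}\frac{d}{dt}\left(\frac{aQ^2}{\Theta}\right)-1\,,
\]
and, for the theory at hand,
\begin{align*}
\Theta&=FH+\tfrac12\dot F-6\dot\xi H^2=HQ(1+m)\,,\\
\Sigma&=\tfrac\omega2\dot\phi^2-3FH^2-3H\dot F+24\dot\xi H^3=H^2Q(K-3-6m)\,.
\end{align*}
Using Eq.~(\ref{flow}) we find
\begin{equation}
\label{qf}
q=\frac{K+3m^2}{(1+m)^2}\,,\qquad f=\frac{m+u}{1+m}-\frac{m_N}{(1+m)^2}\,.
\end{equation}
Combining these with Eq.~(\ref{K}) gives two identities that will be needed later,
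\begin{align}
(1+m)^2f&=K+3m^2+2m\delta\epsilon\,,\label{id1}\\
(1-m^2)f&=K+m^2-2m\epsilon+\frac{2m\,m_N}{1+m}\,.\label{id2}
\end{align}
The first reproduces the sound speed $c_S^2=f/q$ of Ref.~\cite{HN}. We call a luminal solution \emph{admissible} if
\begin{equation}
\label{adm}
h>0\,,\qquad Q>0\,,\qquad K>0\,,\qquad 0<f<\infty\,.
\end{equation}
The field is then canonical, $q>0$, and neither sector has a ghost or a gradient instability.

As is customary, we define the observables through the amplitudes at horizon crossing, $k=aH$,
\begin{equation}
\label{amp}
\mathcal P_T=\frac{2H^2}{\pi^2Q}\,,\qquad
\mathcal P_\zeta=\frac{H^2}{8\pi^2Q\,q\,c_S^3}\,,\qquad
r=\frac{\mathcal P_T}{\mathcal P_\zeta}=16\,\frac{f^{3/2}}{q^{1/2}}\,,
\end{equation}
so that
\begin{equation}
\label{ind}
n_T=\frac{d\ln\mathcal P_T}{d\ln k}=-\frac{2m+u+\epsilon}{1-\epsilon}\,,\qquad
n_S-1=n_T-\frac{(\ln r)_N}{1-\epsilon}\,.
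\end{equation}
These amplitudes equal the power spectra at leading order when $H$, $Q$, $q$ and $f$ vary slowly \cite{KYY}. Slow variation of $F$ is not required. The exact statements below refer to the quantities (\ref{amp}) and (\ref{ind}).

It is now clear where a new regime must be sought. For $C>0$, the ratio $y=CaH/F=\delta/(1+\delta)$ lies between $0$ and $1$ and obeys
\[
(\ln y)_N=1-\epsilon-2\epsilon_3\,,\qquad \epsilon_3=\frac{F_N}{2F}\,.
\]
Suppose that $\epsilon+2\epsilon_3\le\sigma<1$ during the $N_e$ $e$-foldings that follow the horizon crossing of some mode. Then $y<e^{-(1-\sigma)N_e}$ at that crossing. Thus, for $C>0$ and under the assumptions $\epsilon,\epsilon_3\ll1$ of Ref.~\cite{source}, the Gauss-Bonnet term is exponentially small on CMB scales. The models of the next section have $\epsilon_3\simeq1/2$ instead.

\section{Models with a Blue Tensor Spectrum and Compatibility with the Planck and ACT Data}

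In all the models of this section $C>0$. Hence $\delta>0$, and $h>0$ holds automatically.

\subsection{A Model with Constant $m$ and $u$}

Let
\begin{equation}
\label{plateau}
m=-s\,,\qquad u=2s-n\,,\qquad 0<n<s<1\,,
\end{equation}
with $s$ and $n$ constant. The first integrals in Eq.~(\ref{sol}) are elementary,
\begin{equation}
\delta=\delta_0\,a^{1+n}\,,\qquad
H=H_\infty\left(1+\frac1\delta\right)^{\frac{2s-n}{1+n}},\qquad
Q=\frac{C}{\delta_0}\,H\,a^{-n}\,,
\end{equation}
and we obtain
\begin{equation}
\epsilon=\frac{2s-n}{1+\delta}\,,\qquad
K=s-(1+s)n-2s\epsilon\,,\qquad
f=\frac{s-n}{1-s}\,,\qquad
n_T=\frac{n-\epsilon}{1-\epsilon}\,.
\end{equation}
As $\delta$ grows, $\epsilon\to0$ and $n_T\to n$. The Hubble rate decreases to a constant, and the spectrum is blue because $Q$ keeps decreasing. In the same limit,
\begin{equation}
\label{rinf}
r^2\to\frac{256\,(s-n)^3}{(1-s)\left[s-(1+s)n+3s^2\right]}\,.
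\end{equation}

The solution is admissible for all large $\delta$ precisely when $s>n/(1-n)$. This is compatible with $s<1$ only if $n<1/2$. As $s\to n/(1-n)$, the right-hand side of Eq.~(\ref{rinf}) tends to $256n^4/[3(1-2n)]=r_{\min}^2(n)$, and as $s\to1$ it diverges. By continuity, every pair $(n,r)$ in the region (\ref{main}) is attained. For example, $n=0.05$ and $s=0.053$ give $r=0.029$.

For $\delta\to\infty$ the true spectra can also be computed. Here $H$, $q$ and $f$ are constant and $a^2Q\propto(-\eta)^{n-2}$, where $\eta$ is the conformal time. Both mode equations are therefore Bessel equations of order $\nu=(3-n)/2$. In the Bunch-Davies vacuum the tensor spectrum is $2^{2\nu-1}\Gamma(\nu)^2\,\mathcal P_T/\pi$, and its tilt is exactly $n$. The ratio of the two spectra at equal wavenumber is $r\,c_S^{-n}$.

The functions in the action have a simple form in this limit. With a suitable origin and sign of the field, $\phi=(2/n)\sqrt{2KQ}$, and
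\begin{equation}
\xi\propto a\propto\phi^{-2/n}\,,\qquad F\simeq4H_\infty^2\,\xi\,,\qquad V\simeq12H_\infty^4\,\xi\,.
\end{equation}
The growing terms of the Lagrangian therefore combine into
\[
-\tfrac12\,\xi\left(\mathcal G-4H_\infty^2R+24H_\infty^4\right).
\]
The bracket is the MacDowell-Mansouri Lagrangian \cite{MM}, which is quadratic in the deviation of the curvature from its de Sitter value. This explains why large $F$ and $4H\dot\xi$ can coexist with a slowly varying $Q$.

Finally, we check that the trajectory is an attractor. Compare it with a neighboring homogeneous solution of the same theory at equal $\phi$, and let $\alpha$ and $\zeta$ be the perturbations of the lapse and of $\ln a$. Their Lagrangian is $a^3(-3Q\dot\zeta^2+\Sigma\alpha^2+6\Theta\alpha\dot\zeta)$ \cite{KYY}. It gives
\[
\Sigma\alpha+3\Theta\dot\zeta=0\,,\qquad a^3(\Theta\alpha-Q\dot\zeta)={\rm const}\,,
\]
and hence $\alpha\propto(a^3\Theta q)^{-1}$. The perturbation of $\ln|\dot\xi/a|$ is $-\alpha-\zeta$, so that $c_T^2-1=\delta\,(\alpha+\zeta)_N$. At large $\delta$ we find
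\begin{equation}
\alpha\propto\zeta_N\propto a^{-(3-n)}\,,\qquad c_T^2-1=O\big(a^{-2(1-n)}\big)\,.
\end{equation}
Neighboring solutions thus approach the trajectory at linear order, and their tensor speed tends to unity.

\subsection{A Model with a Luminal Exit to Einstein Gravity}

The previous model inflates forever, so we now embed it in a complete history. Let $0<n<1/2$, $r_*>r_{\min}(n)$ and $L>0$. We show that there are smooth functions $h>0$, $V>0$ and $\xi$ with an admissible solution, defined for all real $N$, which has $\dot H<0$ and the following properties.
\begin{enumerate}
\item For $N\to-\infty$ it tends to power-law inflation in Einstein gravity.
\item During $L$ $e$-foldings, $n_T$ and $r$ are as close as we wish to $n$ and $r_*$.
\item For $N\to+\infty$ we have $h\to1$, $\delta\to0$ and $\epsilon\to2$. Inflation therefore ends, and Einstein gravity is recovered.
\end{enumerate}

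Define $K_0=(1-m)u+m(1-2m)$, and let $U$ be the set of pairs $(m,u)$ with $-1<m\le0$ and $K_0>0$. This is the region above the graph of a continuous function of $m$, so it is path connected, and $u>0$ in it. Equations (\ref{K}) and (\ref{qf}) can be written as
\begin{equation}
\label{K0}
K=K_0+2m\epsilon-m_N\,,\qquad (1+m)^2f=\frac{1+m}{1-m}\,(K_0+m^2)-m_N\,.
\end{equation}
Choose $s\in\big(n/(1-n),1\big)$ such that the limit (\ref{rinf}) equals $r_*^2$. The point $(-s,2s-n)$ then lies in $U$.

Take a smooth path $(m(N),u(N))$ in $U$ that starts at $(0,1/2)$, rests for $L$ $e$-foldings at $(-s,2s-n)$, ends at $(0,2)$, and is constant outside a compact interval $I$. Let $b>0$ be the minimum of $K_0$ on the path. We traverse the moving parts so slowly that
\[
|m_N|<\frac b2\,\min_I\frac{1+m}{1-m}\,.
\]
Then Eq.~(\ref{K0}) gives $f>0$ and $K>b/2+2m\epsilon$.

The path does not depend on $\delta_0$, while $\delta$ is proportional to $\delta_0$. Hence, as $\delta_0\to\infty$, we have $\delta\to\infty$ and $\epsilon\to0$ uniformly on $I$, with $K$ bounded. For large $\delta_0$ it follows that $K>0$ on $I$, that $V>0$ on $I$ by Eq.~(\ref{V}), and that the second property holds.

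Outside $I$ we have $m=0$, and therefore
\[
K=f=q=u>0\,,\qquad V=QH^2(3+3\delta-u)>0\,.
\]
There $\delta\propto a^{1/2}$ in the past and $\delta\propto a^{-1}$ in the future. Consequently $\epsilon$ tends to $1/2$ and to $2$ respectively. Moreover $F_N/F=\delta/(1+\delta)$ is integrable at both ends, so $F$ has positive finite limits. We choose $Q_0$ such that the future limit is $\kappa^{-2}$. Since $u>0$, we have $\dot H<0$ everywhere, and the construction is complete.

Three further quantities remain adjustable. The constant $H_0$ fixes the scalar amplitude. Inflation can be prolonged at will by resting at $(m,u)=(0,1)$, where $\delta$ is constant and $\epsilon=1/(1+\delta)$. Lastly, the scalar index is free. Indeed, $u_N$ enters neither $K$ nor $f$, so the argument is unchanged if $u$ varies at fixed $m=-s$. For $\delta\to\infty$, Eqs.~(\ref{qf}) and (\ref{id2}) then give $(1-s)^2q=(1-s^2)f+2s^2$, so that $\partial\ln r/\partial\ln f$ lies between $1$ and $3/2$. By Eq.~(\ref{ind}), the slope of $u$ at the pivot scale sets $n_S$ to any value, without changing $r$ or $n_T$ there.

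\subsection{A Model with Constant $m$ and Exponential $f$}

For an explicit example, take
\begin{equation}
m=-s\,,\qquad u=s+(1-s)f\,,\qquad f=f_*\,e^{\beta(N-N_*)}\,,\qquad |N-N_*|\le5\,,
\end{equation}
with $(s,f_*,\delta_*)=(0.01,\,1.5\times10^{-3},\,100)$, where a star denotes the pivot scale. Equations (\ref{qf}) and (\ref{id1}) give $q=f+2s(u-\epsilon)/(1-s)^2$. At the pivot, direct substitution yields
\[
u=0.011485\,,\quad \epsilon=1.137\times10^{-4}\,,\quad q=1.732\times10^{-3}\,,\quad q_N/q=0.883\,\beta+0.00134\,.
\]
Therefore
\begin{equation}
r=0.022\,,\qquad n_T=+0.0084\,,\qquad c_S=0.93\,,\qquad n_S=1.0091-1.058\,\beta\,.
\end{equation}
The choice $\beta=0.042$ gives $n_S=0.965$, the Planck value, and $\beta=0.033$ gives $n_S=0.974$, the ACT value. In both cases $2s-u-\epsilon>0$ over the whole window, so the tensor spectrum is blue for these ten $e$-foldings. For $k_*=0.05\,{\rm Mpc}^{-1}$ they cover approximately $3\times10^{-4}\lesssim k/{\rm Mpc}^{-1}\lesssim7$. The value of $\delta$ runs from about $0.6$ to $1.5\times10^4$.

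It remains to check the validity of the model. For $m\le0$ and $u>0$, Eq.~(\ref{id1}) gives $K\ge(1+m)^2f-3m^2$, whatever the value of $\delta>0$. In the window $f>1.2\times10^{-3}$ and $3m^2=3\times10^{-4}$, so the solution is admissible. The logarithmic rates of change of $H$, $Q$, $q$ and $f$ are all below $0.1$, so the amplitudes (\ref{amp}) describe the spectra at leading order.

The window can be completed without increasing $\delta_*$. Before it, let $m$ decrease from $0$ to $-s$ at fixed $u$. After it, raise $u$ to $1$, return $m$ to $0$, and finally raise $u$ to $2$. If $|m_N|<1/2$, each of these steps preserves $(1+m)(m+u)-m_N>3m^2$ and $V>0$.

\section{Overview of the General Constraints on the Tensor Tilt of Luminal Non-Minimally Coupled Einstein-Gauss-Bonnet Gravity}

We now show that no choice of $h$, $\xi$ and $V$ can sustain a larger tilt than the models above. Consider any admissible solution on an interval $[N_1,N_2]$, and put $k_i=aH|_{N_i}$. No assumption is made on the size or the sign of $\dot H$, $\dot h$ or $\ddot\phi$. Given $r_0>0$, define $n_0\in(0,1/2)$ and $s_0\in(0,1)$ by
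\begin{equation}
r_{\min}(n_0)=r_0\,,\qquad s_0=\frac{n_0}{1-n_0}\,.
\end{equation}
The result has two parts.

If $C>0$, $r\le r_0$ on the interval, and $|m(N_1)|<1$, then
\begin{equation}
\label{boundplus}
\frac{\mathcal P_T(k_2)}{\mathcal P_T(k_1)}<\frac{1}{(1-s_1)^4}\left(\frac{k_2}{k_1}\right)^{n_0},\qquad s_1=\max\{s_0,|m(N_1)|\}\,.
\end{equation}

If $C\le0$, $|m|<1$ at both endpoints, and $1+m+\delta>0$ at $N_2$, then
\begin{equation}
\label{boundminus}
\frac{\mathcal P_T(k_2)}{\mathcal P_T(k_1)}<\frac{4}{(1+m+\delta)^2}\bigg|_{N_2}\,.
\end{equation}
The length of the interval enters neither prefactor.

Both proofs use the quantities
\begin{equation}
\begin{aligned}
\Pi&=HF+\tfrac12\dot F-\tfrac12CaH^2=HQ\,p\,,& p&=1+m+\delta\,,\\
\Xi&=F^2-Ca\,\Pi=Q^2j\,,& j&=(1+\delta)^2-\delta p=1+\delta-\delta m\,.
\end{aligned}
\end{equation}
Equation (\ref{ray}) is equivalent to $2\dot\Pi=3H\dot F-CaH^3-\omega\dot\phi^2$. Together with Eq.~(\ref{flow}), this gives
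\begin{equation}
\label{PiXi}
\Pi_N=HQ\,(3m+\delta-K)\,,\qquad \Xi_N=Q^2\,(4m+\delta+\delta K)\,.
\end{equation}
The advantage of $F$, $\Pi$ and $\Xi$ is that $\epsilon$ does not appear in their derivatives.

\subsection{The Case $C>0$}

We first show that a bound on $r$ confines $m$. Write $s=-m$, which is now a function of $N$, and define for $0<s<1$
\[
\varrho(s)^2=r_{\min}^2\left(\frac{s}{1+s}\right)=\frac{256\,s^4}{3(1-s)(1+s)^3}\,.
\]
Thus $\varrho(s_0)=r_0$. The function $\varrho^2/s^3$ is increasing, because its logarithmic derivative is $1/[s(1-s)]-3/(1+s)>0$.

Suppose that $s_0\le s<1$ at some instant, and put $\lambda=(1-s^2)f/(K+s^2)$. Using $f^3=r^2q/256$ and $K>0$, we have
\begin{equation}
\lambda^3=\frac{r^2}{256}\,(1-s)(1+s)^3\,\frac{K+3s^2}{(K+s^2)^3}
<\frac{r^2}{\varrho(s)^2}\le\left(\frac{s_0}{s}\right)^3 .
\end{equation}
In particular $(1-s)^2f<K+s^2$. Equation (\ref{id1}) then gives
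\[
2s\,\delta\epsilon=K+3s^2-(1-s)^2f>0\,,
\]
and so $\epsilon>0$. Equation (\ref{id2}) now yields
\[
\frac{2s\,s_N}{1-s}=-(1-\lambda)(K+s^2)-2s\epsilon<-s(s-s_0)\,,
\]
that is,
\begin{equation}
\label{sN}
s_N<-\tfrac12(1-s)(s-s_0)\qquad\text{whenever } s_0\le s<1\,.
\end{equation}
There are two possibilities. If $m(N_1)\ge-s_0$, then $m\ge-s_0$ on the whole interval. If $m(N_1)<-s_0$, then $m\ge-s_1$ on the whole interval, and integration of Eq.~(\ref{sN}) gives
\begin{equation}
\label{transient}
\int_{N_1}^{N_2}(s-s_0)_+\,dN\le2\ln\frac{1-s_0}{1-s_1}\,,
\end{equation}
where $(\,\cdot\,)_+$ denotes the positive part.

In either case $m>-1$, and so $\Pi>0$. Also $\Xi>0$ at $N_1$, because $m(N_1)<1$. It cannot reach zero later, since $\Xi=0$ means $m=1+1/\delta>0$, and then $\Xi_N>0$ by Eq.~(\ref{PiXi}).

With $y=\delta/(1+\delta)\in(0,1)$ and $\bar m=(1-y)m$, we may therefore define the positive function
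\begin{equation}
W=\frac{\Pi^2}{F\,\Xi}\left(\frac{F}{a\Pi}\right)^{n_0}=\frac{H^2}{Q\,k^{n_0}}\,\Psi\,,\qquad
\Psi=\frac{(1+\bar m)^{2-n_0}}{1-ym}\,.
\end{equation}
Equations (\ref{flow}) and (\ref{PiXi}) give
\begin{equation}
\label{WN}
(\ln W)_N=X-n_0Y-n_0-K\left(\frac{2-n_0}{p}+\frac\delta j\right),
\end{equation}
where
\begin{align}
X&=2\,\frac{3\bar m+y}{1+\bar m}-(2\bar m+y)-\frac{4\bar m+y}{1-ym}
=-\frac{m\,(y+4\bar m)}{(1+\bar m)(1-ym)}-\frac{\bar m\,(y+2\bar m)}{1+\bar m}\,,\\
Y&=\frac{3\bar m+y}{1+\bar m}-(2\bar m+y)=\frac{\bar m\,(1-y-2\bar m)}{1+\bar m}\,.
\end{align}
The term proportional to $K$ in Eq.~(\ref{WN}) is strictly negative.

For $m\ge0$ we have at once
\[
X-n_0Y\le-\frac{2(1-n_0)\,\bar m^2}{1+\bar m}\le0\,.
\]
For $m=-s<0$, put $\bar s=(1-y)s$. Then $X$ can be rearranged as
\[
X=\frac{s}{1+s}-\frac{\bar s}{1-\bar s}\left[\frac{(1+2s)^2}{(1+s)(1+ys)}-\frac{s}{1+s}-y+2\bar s\right].
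\]
Since $y<1$, the first two terms in the bracket add up to at least $(1+3s+3s^2)/(1+s)^2\ge1$. The bracket is therefore at least $1-y+2\bar s$. On the other hand, $-Y=\bar s(1-y+2\bar s)/(1-\bar s)$ and $n_0<1$. It follows that
\[
X-n_0Y\le\frac{s}{1+s}\le n_0+(s-s_0)_+\,.
\]
Combining the two signs of $m$, we obtain
\begin{equation}
\label{Wmono}
(\ln W)_N<(s-s_0)_+\,.
\end{equation}

It remains to bound $\Psi$. For $|m|<1$ we have $(1-|\bar m|)(1-y|m|)\ge1-|m|$. Hence
\[
(1-|m|)^2\le\Psi\le1\quad(-1<m\le0)\,,\qquad 1\le\Psi\le(1-m)^{-2}\quad(0\le m<1)\,,
\]
and $\Psi\ge1$ also holds for $m\ge1$. In particular, $\Psi(N_2)\ge(1-s_1)^2$. If $m(N_1)\ge-s_0$, then $W$ decreases and $\Psi(N_1)\le(1-s_1)^{-2}$. If $m(N_1)<-s_0$, then $\Psi(N_1)\le1$, and $W$ grows by a factor smaller than $(1-s_1)^{-2}$, by Eqs.~(\ref{transient}) and (\ref{Wmono}). In both cases Eq.~(\ref{boundplus}) follows.

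\subsection{The Case $C\le0$}

Here $h>0$ means that $d=-\delta$ lies in $[0,1)$. By Eq.~(\ref{PiXi}),
\[
(a^{-3}\Pi)_N=-a^{-3}HQ\,(3+2\delta+K)<0\,.
\]
Thus $p>0$ at $N_2$ implies $p>0$ on the whole interval, and then $j=(1-d)^2+dp>0$. The same equation gives
\begin{equation}
p\,j\left(\ln\frac{\Pi^4}{\Xi^3}\right)_N=E-K\left[4(1-d)^2+dp\right],
\end{equation}
where
\[
E=-d(1-d)-12(1-d)m^2+d(3-4d)m\,.
\]

We claim that $E\le0$. If $d\le3/4$, then $0\le3-4d\le3(1-d)$, and so
\[
E\le-(1-d)\left(12m^2-3d|m|+d\right)\le0\,,
\]
because $9d^2\le48d$. If $d>3/4$, we use $-m<1-d$, which is the condition $p>0$. It gives $d(3-4d)m<d(4d-3)(1-d)<d(1-d)$, and hence $E<0$.

Consequently $\Pi^2/\Xi^{3/2}=(H^2/Q)\,p^2j^{-3/2}$ is strictly decreasing. At an endpoint, where $|m|<1$, we have $j\le1$ and $p=j+m(1-d)\le2j$. For the last inequality, note that $j\ge1-d$ when $m\ge0$. Thus $p^2\le p^2j^{-3/2}\le4$ at both endpoints, and Eq.~(\ref{boundminus}) follows.

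The denominator in Eq.~(\ref{boundminus}) cannot be small if the mode $k_2$ leaves the horizon during a slowly varying stage. Suppose, for example, that the solution stays admissible with $|m|\le0.1$ and $\epsilon\le0.1$ for one $e$-folding after $N_2$. Then $|\delta|$ grows by a factor of at least $e^{0.7}$ while remaining below $1$. Hence $|\delta(N_2)|<1/2$ and $p(N_2)>0.4$. The total amplification is then less than $25$, however large $k_2/k_1$ is.

\subsection{Consequences and the Role of the Assumptions}

A blue tilt can thus persist only for $C>0$, and then only up to $n_0$. Section III realizes every tilt $0<n<n_0$ with $r\le r_0$ for arbitrarily many $e$-foldings. The exponent in Eq.~(\ref{boundplus}) is therefore optimal, and the region (\ref{main}) is sharp.

For $r_0=0.036$ we find $n_0=0.060$ and $s_0=0.064$, and the prefactor in Eq.~(\ref{boundplus}) is $1.3$ if $|m(N_1)|\le s_0$. On scales where $r$ is not constrained by observations, the exponent still obeys $n_0<1/2$. The bound includes the minimal coupling $h=1$. A value such as $n_T\simeq0.38$ \cite{O21,OTR} may occur momentarily, but to sustain it on an exactly luminal solution would require $r>2.7$.

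The assumption of a canonical field is essential. Take $\omega=-1$ and the solution (\ref{plateau}) with $0<n<s<\min\{1,n/(1-n)\}$. Then $K<0$, as the sign of $\omega$ requires. Nevertheless $f>0$, and $q=f+2s\delta\epsilon/(1-s)^2>0$, so the perturbations are healthy. By Eq.~(\ref{rinf}), these solutions attain every $0<r<r_{\min}(n)$ for $0<n<1/2$, and every $r>0$ for $1/2\le n<1$. They fill the rest of the strip $0<n_T<1$. We do not claim a graceful exit for them.

The assumption $h>0$ is essential too. For $0<n<1$, Eqs.~(\ref{flow}) and (\ref{K}) are solved by $m=0$, $u=1$ and $\delta=-2/(1+n)$. This solution has $Q>0$ and $h<0$, with $K=f=q=1$, $r=16$ and $n_T=n$. It therefore exceeds the bound when $n\ge1/2$. It has, however, no luminal exit. On this solution $\Xi<0$. At a zero of $\Xi$ with $\delta<0$, Eq.~(\ref{PiXi}) would give
\[
\Xi_N=Q^2\left[\frac{(\delta+2)^2}{\delta}+\delta K\right]<0\,.
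\]
So $\Xi$ stays negative along any luminal continuation with $H>0$, $Q>0$ and $\omega=1$, whereas $\Xi=F^2>0$ in Einstein gravity.

\section{Conclusions}

In this paper we solved the background equations of luminal non-minimally coupled Einstein-Gauss-Bonnet gravity by quadratures, so that the slow-roll truncations of Ref.~\cite{source} are no longer needed. The exact solution contains a regime in which $h$ grows like the scale factor while the effective Planck mass decreases slowly. In this regime the tensor spectrum is blue, although the scalar field is canonical and the Hubble rate decreases. We constructed stable and exactly luminal models of this kind that start and end in Einstein gravity, and that reproduce the Planck or the ACT scalar index. We also proved that the range of sustained tilts covered by these models, $r>16n_T^2/\sqrt{3(1-2n_T)}$, cannot be enlarged for a canonical field with $h>0$.

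The scope of these results should be kept in mind. The bound concerns the amplitudes at horizon crossing, and it does not cover resonant amplification by a rapidly oscillating background. Luminality holds on the homogeneous trajectory, and not on arbitrary backgrounds \cite{NOO}. We compared the models with the quoted indices only, without a likelihood analysis, and we did not model reheating. Most importantly, the identity $\delta=\pi^2Ck\,\mathcal P_T/(2H^2)$ shows that $\delta$ grows faster than $k$ during any blue stage with $\dot H\le0$. The cancellation between the two couplings in $Q$ then becomes increasingly precise, and the nonlinear interactions are expected to grow with $\delta$. We have not computed them. The bispectrum and the strong coupling scale may limit the duration of a realistic blue stage, and they are the natural subject for further work.

\end{document}
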